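# A short proof of the Le Jan–Raimond construction of stochastic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Jan and Raimond proved that every compatible family of Feller semigroups describes the $n$-point motions of a stochastic flow of kernels, unique in law, and of a flow of maps when coincident particles stay together. We give one short proof of both theorems. A single application of Kolmogorov's extension theorem produces the random measures $K_{s,t}(x)$ for all real $s\le t$ and all $x$ at once. The flow identity then follows by expanding a square.

## 1. Introduction

The main results of Le Jan and Raimond [3] are their Theorem 1.1, on flows of maps, and Theorem 2.1, on flows of kernels. We use their corrected formulation. The central difficulty is that composition of Borel maps or kernels is not a measurable operation.

### Earlier constructions

* Darling [2] constructed flows of maps from consistent $n$-point motions. His maps are in general not measurable in the space variable.
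* Le Jan and Raimond [3] first construct the law of a random map for each fixed time. They then take a projective limit over dyadic partitions, reconcile the compositions at different levels, extend to real times, and carry the flow identity through that limit. For kernels, they build new Feller semigroups on powers of the space of probability measures, apply the theorem for maps there, and show that the resulting maps come from kernels.
* Tsirelson [5, §8d], [6, §7] developed an abstract approach in which random kernels are considered up to modification and described by their moments.
* Riabov [4] gave the most recent proof that I know. He constructs the fixed-time laws from positive functionals on algebras of polynomials in measures, together with an approximation in space. He then constructs the flow by a second approximation, in time. He also obtains a stronger measurability statement, which is part 3 of the theorem below.

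### What is new

The theorem is known; the contribution is the proof. In [3] and [4], the convolution semigroup comes first and the flow is assembled from it. We reverse the order.

Give each particle its own time window, and let it move only during that window. The laws of the final positions are explicit, and they determine the joint law of all the $K_{s,t}(x)$. No random kernels are composed in the construction. The flow identity is checked afterwards, directly at real times, by a computation with at most four particles (Step 4).

This removes the dyadic projective limit, the extension of the flow identity to real times, the semigroups on spaces of measures, and the positivity argument. Maps and kernels are treated together, on any locally compact separable metric space. Beyond basic measure theory, we use only Kolmogorov's extension theorem and the fact that bounded random variables are determined in law by their mixed moments.

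Several ingredients are classical:

* Starting particles from many space-time points goes back at least to Arratia [1].
* Step 2 is de Finetti's argument for partially exchangeable arrays; compare the moment problem in [6, §7] and the empirical measures in [3].
* Step 3 uses Doob's method for measurable modifications, as in [3]. Formula (5) appears there for dyadic times, as a consequence of the construction.
* The easy converse in Step 5 is proved as in [3, 4].

## 2. Definitions and statement

Let $M$ be a locally compact separable metric space, and let $\mathcal P(M)$ be its space of probability measures. Identify $x\in M$ with $\delta_x$. We treat two cases together:
$$S=\mathcal P(M)\quad\text{(kernels)},\qquad\qquad S=M\quad\text{(maps)}.$$
In both cases, $S$ is a Borel subset of the compact metrizable space of subprobability measures with the vague topology. Fix a dense sequence $(f_j)$ in the unit ball of $C_0(M)$. The functions $\mu\mapsto\mu f_j$ generate the topology and the Borel $\sigma$-field of this space.

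Let $E$ be the set of Borel maps $K:M\to S$. Write
$$Kf(x)=K(x)f,\qquad \mu K=\int K(x)\,\mu(dx),\qquad (KL)(x)=K(x)L.$$
Give $E$ the $\sigma$-field $\mathcal E$ generated by the maps $K\mapsto\mu K$, $\mu\in S$. For maps, $Kf=f\circ K$, $KL=L\circ K$, and $\mathcal E$ is generated by the evaluations.

**Compatible families.** For each $n\ge1$, let $(P^{(n)}_t)_{t\ge0}$ be a Feller semigroup on $M^n$, that is, a semigroup of probability kernels acting strongly continuously on $C_0(M^n)$. Write $P_t=P_t^{(1)}$.

For an injection $\sigma:\{1,\dots,k\}\to\{1,\dots,n\}$, put $x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(k)})$. The family is *compatible* if the image of $P^{(n)}_t(x,\cdot)$ under $y\mapsto y_\sigma$ is always $P^{(k)}_t(x_\sigma,\cdot)$. In the case of maps we also require
$$P^{(2)}_t(f\otimes f)(x,x)=P_t(f^2)(x)\qquad (f\in C_0(M),\ x\in M,\ t\ge0).\tag{D}$$

**Presentations.** A *presentation* of a law $\nu$ on $E$ is a map $\mathfrak p:E\to E$ such that $(x,K)\mapsto\mathfrak p(K)(x)$ is jointly measurable and $\mathfrak p(K)(x)=K(x)$ $\nu$-a.s. for each $x$. The law is *regular* if it has a presentation satisfying
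$$\mu\,\mathfrak p(K)=\mu K\quad\nu\text{-a.s., for each }\mu\in S.\tag{R}$$
For maps, this is exactly the definition in [3]. For kernels, Section 4 compares it with the wording in [3] and [4].

By a monotone class argument, $(\mu,K)\mapsto\mu\,\mathfrak p(K)$ is measurable. Hence so are $\mathfrak p$ and $(K,L)\mapsto K\mathfrak p(L)$.

Suppose that $\mathfrak p$ and $\mathfrak q$ both present the law of $L$, and that $\Lambda$ is a random element of $S$ independent of $L$. Fubini's theorem gives $\Lambda\mathfrak p(L)=\Lambda\mathfrak q(L)$ a.s. So the choice of presentation does not matter in (R) or in the next two definitions.

**Feller convolution semigroups.** These are families $(\nu_t)_{t\ge0}$ of regular laws such that, for all $s,t\ge 0$ and $f\in C_0(M)$:

* if $K\sim\nu_s$ and $L\sim\nu_t$ are independent and $\mathfrak p$ presents $\nu_t$, then $K\mathfrak p(L)\sim\nu_{s+t}$;
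* $\sup_x\int(Kf(x)-f(x))^2\,\nu_r(dK)\to0$ as $r\downarrow0$;
* the map $x\mapsto Kf(x)\in L^2(\nu_t)$ is continuous and vanishes at infinity.

**Stochastic flows.** These are families $(K_{s,t})_{-\infty<s\le t<\infty}$ of random elements of $E$ with regular laws, such that $K_{t,t}(x)=\delta_x$ a.s. for each $t,x$, and the following hold for all $f\in C_0(M)$.

* **(a)** For each $s\le u\le t$ and $x$, almost surely $K_{s,t}(x)=K_{s,u}(x)\,\mathfrak p(K_{u,t})$, where $\mathfrak p$ presents the law of $K_{u,t}$.
* **(b)** The law of $K_{s,t}$ depends only on $t-s$.
* **(c)** For $t_0\le\dots\le t_n$, the increments $K_{t_0,t_1},\dots,K_{t_{n-1},t_n}$ are independent.
* **(d)** $\sup_x\mathbb E(K_{s,t}f(x)-K_{s',t'}f(x))^2\to0$ as $(s',t')\to(s,t)$.
* **(e)** The map $x\mapsto K_{s,t}f(x)\in L^2$ is continuous and vanishes at infinity.

A *measurable modification* of a flow is a family $(\mathfrak p_{t-s}(K_{s,t}))$, where $\mathfrak p_r$ presents the law of $K_{0,r}$.

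Let $(\Omega^0,\mathcal A^0)=\prod_{s\le t}(E,\mathcal E)$, with coordinates $K^0_{s,t}$ and shifts $(T_\tau\omega)(s,t)=\omega(s+\tau,t+\tau)$.

**Theorem** (parts 1 and 2: Le Jan–Raimond; part 3: Riabov). *The following hold both for kernels and for maps.*

1. *For every compatible family there is a unique Feller convolution semigroup $\nu$ such that*
$$P^{(n)}_t(x,\cdot)=\int K(x_1)\otimes\dots\otimes K(x_n)\,\nu_t(dK)\qquad(n\ge1,\ t\ge0,\ x\in M^n).\tag{1}$$
*Every Feller convolution semigroup arises in this way.*

2. *For every Feller convolution semigroup $\nu$ there is a unique probability $\mathbb P_\nu$ on $(\Omega^0,\mathcal A^0)$ under which $K^0$ is a stochastic flow with $K^0_{s,t}\sim\nu_{t-s}$. It is shift invariant, and $L^2(\mathbb P_\nu)$ is separable. Every measurable modification $K'$ of $K^0$ satisfies $K'_{s+\tau,t+\tau}=K'_{s,t}\circ T_\tau$.*

3. *The laws $\nu_t$ have a common presentation $\mathfrak p$ with $\mathfrak p\circ\mathfrak p=\mathfrak p$. There is a flow $K$ of law $\mathbb P_\nu$ such that $\mathfrak p(K_{s,t})=K_{s,t}$ and $K_{t,t}(x)=\delta_x$ identically, and $K_{s,t}(x)$ is jointly measurable in $(s,t,x,\omega)$.*

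## 3. Proof

Fix a compatible family.

### Step 1. Particles with time windows

Let $I=\{(s,t,x):s\le t,\ x\in M\}$. A particle with label $(s,t,x)$ waits at $x$ until time $s$, moves during $[s,t]$, and then stops. The particles that are moving at a given time follow the semigroup for that number of particles.

Formally, for $A\subset\{1,\dots,n\}$, let $P^A_r$ be the kernel on $M^n$ that moves the coordinates in $A$ by $P_r^{(|A|)}$ and fixes the others. Take labels $i_k=(s_k,t_k,x_k)$, $1\le k\le n$, with repetitions allowed. Choose a grid $r_0<\dots<r_p$ containing all the $s_k$ and $t_k$, and set
$$m_{i_1,\dots,i_n}=\delta_{(x_1,\dots,x_n)}P^{A_1}_{r_1-r_0}\cdots P^{A_p}_{r_p-r_{p-1}},\qquad A_l=\{k:[r_{l-1},r_l]\subset[s_k,t_k]\}.\tag{2}$$

By the semigroup property, adding a grid point does not change (2). So $m$ does not depend on the grid.

By compatibility, the map $y\mapsto y_\sigma$ sends $P_r^A(x,\cdot)$ to $P_r^{\sigma^{-1}(A)}(x_\sigma,\cdot)$. Applying this to each factor, we see that it sends $m_{i_1,\dots,i_n}$ to $m_{i_{\sigma(1)},\dots,i_{\sigma(k)}}$. Thus the laws $m$ are consistent.

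### Step 2. From particles to random measures

Take countably many particles with each label. Kolmogorov's theorem gives $M$-valued random variables $(X_{i,\alpha})_{i\in I,\,\alpha\ge1}$ such that
$$(X_{i_1,\alpha_1},\dots,X_{i_n,\alpha_n})\sim m_{i_1,\dots,i_n}$$
whenever the pairs $(i_k,\alpha_k)$ are distinct.

Put $Z_i^N=N^{-1}\sum_{\alpha\le N}\delta_{X_{i,\alpha}}$. Then
$$Z_i^Nf_j-Z_i^{2N}f_j=\frac1{2N}\sum_{\alpha\le N}\bigl(f_j(X_{i,\alpha})-f_j(X_{i,\alpha+N})\bigr).$$
The summands are bounded by $2$, and they are orthogonal because $(X_{i,\alpha})_\alpha$ is exchangeable. So the left side has $L^2$ norm at most $N^{-1/2}$. These bounds are summable along $N=2^k$. Along that sequence, $Z_i^N$ therefore converges a.s. to a random subprobability measure $Z_i$.

For $g_1,\dots,g_n\in C_0(M)$, expand $\prod_kZ^N_{i_k}g_k$ as an average of $N^n$ terms. The indices $\alpha_1,\dots,\alpha_n$ are distinct in all but a fraction $O(1/N)$ of them. Hence
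$$\mathbb E\prod_{k=1}^n Z_{i_k}g_k=m_{i_1,\dots,i_n}(g_1\otimes\dots\otimes g_n).\tag{3}$$
This identifies the finite measures $\mathbb E[Z_{i_1}\otimes\dots\otimes Z_{i_n}]$ and $m_{i_1,\dots,i_n}$. So (3) holds for all bounded Borel $g_k$. In particular $\mathbb EZ_i(M)=1$, and $Z_i$ is a.s. a probability measure.

In the case of maps, (3) and (D) give $\mathbb E[Z_i(f_j^2)-(Z_if_j)^2]=0$. Almost surely, every $f_j$ then has variance zero under $Z_i$. Since the $f_j$ separate points, $Z_i$ is a Dirac mass.

In both cases we may thus change each $Z_i$ on a null set so that it takes values in $S$. Write $Z_{s,t}(x)=Z_{(s,t,x)}$, and regard $Z_{s,t}$ as a random element of $S^M$ with the product $\sigma$-field.

The moments (3) determine the joint law of the $Z_i$. Three properties follow.

* Formula (2) is invariant under time shifts, so $Z$ satisfies (b).
* For labels with windows among $[t_0,t_1],\dots,[t_{n-1},t_n]$, the sets $A_l$ are disjoint. So (2) factors over these windows, and $Z$ satisfies (c).
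* The mean of $Z_{t,t}(x)$ is $\delta_x$, so $Z_{t,t}(x)=\delta_x$ a.s.

### Step 3. Continuity and measurability in space

Fix $f\in C_0(M)$. For $J=[s,t]$ and $J'=[s',t']$, put $H_{J,J'}(x,y)=\mathbb E[Z_{s,t}f(x)\,Z_{s',t'}f(y)]$. Then
$$\mathbb E\bigl(Z_{s,t}f(x)-Z_{s',t'}f(y)\bigr)^2=H_{J,J}(x,x)-2H_{J,J'}(x,y)+H_{J',J'}(y,y).\tag{4}$$

Let $a,b,c$ be the lengths of the parts of $J$ that lie before, inside and after $J'$. Let $a',b,c'$ be the corresponding lengths with $J$ and $J'$ exchanged. For two particles, (2) and (3) read
$$H_{J,J'}=(P_a\otimes P_{a'})\,P^{(2)}_b\,(P_cf\otimes P_{c'}f).\tag{5}$$
The five lengths are continuous in $(s,t,s',t')$, and the operators are strongly continuous contractions. So $H_{J,J'}\in C_0(M^2)$ depends continuously on $(s,t,s',t')$ in the supremum norm. By (4) and the identity $\mathbb E(Z_{s,t}f(x))^2=H_{J,J}(x,x)$, the family $Z$ satisfies (d) and (e).

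Give $M$ a metric inherited from its one-point compactification $\widehat M$. Then $M$ is totally bounded. Moreover, $(r,x,y)\mapsto P_r^{(2)}(f\otimes f)(x,y)$ is uniformly continuous on $[0,k]\times M^2$, because it extends continuously to $[0,k]\times\widehat M^2$.

Fix a dense sequence $(z_l)$ in $M$. Let $\pi_k(x)$ be the first point nearest to $x$ among $z_1,\dots,z_{n_k}$. By (4), we can choose $n_k\uparrow\infty$ so fast that
$$\mathbb E\bigl(Z_{s,t}f_j(\pi_kx)-Z_{s,t}f_j(x)\bigr)^2\le2^{-k}\qquad(x\in M,\ j\le k,\ t-s\le k).$$
Summing over $k$ shows that, for each $s\le t$ and $x$,
$$Z_{s,t}(\pi_kx)\to Z_{s,t}(x)\quad\text{a.s.}\tag{6}$$

For any $\zeta\in S^M$, define
$$\mathfrak p(\zeta)(x)=\begin{cases}\lim_k\zeta(\pi_kx)&\text{if the limit exists in }S,\\ \delta_x&\text{otherwise.}\end{cases}$$
Each $\pi_k$ is Borel with finite range, so $(x,\zeta)\mapsto\mathfrak p(\zeta)(x)$ is jointly measurable. In particular, $\mathfrak p$ maps $S^M$ measurably into $(E,\mathcal E)$.

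The kernel $\mathfrak p(\zeta)$ depends only on the values $\zeta(z_l)$. It also has these same values, since $\pi_kz_l=z_l$ for large $k$. Hence $\mathfrak p\circ\mathfrak p=\mathfrak p$.

Now define
$$K_{s,t}=\mathfrak p(Z_{s,t}),\qquad \nu_t=\text{the law of }K_{0,t}.$$
By (6), $K_{s,t}(x)=Z_{s,t}(x)$ a.s. for each $s,t,x$. So $K$ satisfies (3), (d), (e) and $K_{t,t}(x)=\delta_x$ a.s., and $\nu$ satisfies (1).

Since $K_{s,t}$ is a fixed measurable function of $Z_{s,t}$, the family $K$ also satisfies (b) and (c). Finally, $\mathfrak p(K_{s,t})=K_{s,t}$ identically. Thus every $\nu_t$ is regular, with presentation $\mathfrak p|_E$.

### Step 4. The flow identity

Fix $s\le u\le t$, $x\in M$ and $f\in C_0(M)$. Put
$$Y=K_{s,t}f(x),\qquad \Lambda=K_{s,u}(x),\qquad L=K_{u,t}=\mathfrak p(K_{u,t}).$$
We must show that $Y=\Lambda Lf$ a.s. We show that both sides are limits of the finite sums
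$$Y_k=\int Lf(\pi_ky)\,\Lambda(dy)=\sum_{z\in\pi_k(M)}\Lambda(\pi_k^{-1}\{z\})\,Lf(z).$$

The measure $\Lambda$ is independent of $L$ and has mean $P_{u-s}(x,\cdot)$. Fubini's theorem, (e) and dominated convergence give
$$\mathbb E|Y_k-\Lambda Lf|\le\int\mathbb E|Lf(\pi_ky)-Lf(y)|\,P_{u-s}(x,dy)\longrightarrow0.$$

Next, put $q=P^{(2)}_{u-s}((x,x),\cdot)$ and $h=P^{(2)}_{t-u}(f\otimes f)$. For Borel sets $B,B'$ and points $z,z'$, formula (3) gives
$$\begin{aligned}
\mathbb E[Y^2]&=\int h(y,y')\,q(dy,dy'),\\
\mathbb E[Y\,\Lambda(B)\,Lf(z)]&=\int h(y,z)\,\mathbf 1_B(y')\,q(dy,dy'),\\
\mathbb E[\Lambda(B)\Lambda(B')\,Lf(z)Lf(z')]&=h(z,z')\,q(B\times B').
\end{aligned}$$
The first line is the semigroup property, and the third is independence. The second concerns three particles, with labels $(s,t,x)$, $(s,u,x)$ and $(u,t,z)$. During $[s,u]$, the first two move from $(x,x)$ to a pair $(y,y')$ with law $q$. The second particle then stops at $y'$. During $[u,t]$, the first and third move from $(y,z)$, which gives the factor $h(y,z)$.

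Summing over the cells of $\pi_k$, we obtain
$$\mathbb E(Y-Y_k)^2=\int\bigl[h(y,y')-2h(y,\pi_ky')+h(\pi_ky,\pi_ky')\bigr]\,q(dy,dy').$$
This tends to $0$, because $h$ is bounded and continuous and $\pi_ky\to y$. Hence $Y=\Lambda Lf$ a.s. Taking $f=f_j$ for all $j$ proves (a). **So $K$ is a stochastic flow.**

Both $K_{s,t}(x)$ and $K_{s,u}(x)K_{u,t}$ are jointly measurable in $(x,\omega)$. By Fubini's theorem, $\mu K_{s,t}=\mu K_{s,u}\mathfrak p(K_{u,t})$ a.s. for every $\mu\in S$. Together with (b) and (c), this is the convolution property of $\nu$. The two Feller conditions are (d) at $(0,0)$ and (e). This proves existence in part 1.

### Step 5. The remaining assertions of parts 1 and 2

*Uniqueness of $\nu$.* Let $\nu'_t$ be any regular law satisfying (1). By (R) and Fubini's theorem,
$$\int\prod_{k=1}^n\mu_kLg_k\;\nu'_t(dL)=(\mu_1\otimes\dots\otimes\mu_n)P^{(n)}_t(g_1\otimes\dots\otimes g_n)$$
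for all $\mu_k\in S$ and $g_k\in C_0(M)$. These moments determine $\nu'_t$ on $\mathcal E$.

*The converse.* Given a Feller convolution semigroup $\nu$, define $P_t^{(n)}$ by (1). Inserting a presentation $\mathfrak q$ of $\nu_t$ shows that it is a Borel kernel. Compatibility is immediate, as is (D) in the case of maps.

Let $g=g_1\otimes\dots\otimes g_n$, with each $g_k$ in the unit ball of $C_0(M)$. For independent $L\sim\nu_s$ and $L'\sim\nu_t$, Fubini's theorem gives
$$P^{(n)}_{s+t}g(x)=\mathbb E\int\prod_k\mathfrak q(L')g_k(y_k)\prod_kL(x_k,dy_k)=P^{(n)}_sP^{(n)}_tg(x).$$

For numbers in $[-1,1]$, we have $|\prod a_k-\prod b_k|\le\sum|a_k-b_k|$ and $|\prod a_k|\le\min|a_k|$. Apply these inequalities to $P^{(n)}_tg(x)=\mathbb E\prod_kL'g_k(x_k)$. The Feller conditions on $\nu$ then give $P_t^{(n)}g\in C_0(M^n)$, and $P_t^{(n)}g\to g$ uniformly as $t\downarrow0$. Letting $t\downarrow 0$ in $P_0^{(n)}P_t^{(n)}g=P_t^{(n)}g$ also gives $P_0^{(n)}g=g$.

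Such functions $g$ span a dense subspace of $C_0(M^n)$, so $P^{(n)}$ is Feller. This completes part 1.

*Existence of $\mathbb P_\nu$.* By part 1, any given $\nu$ is the semigroup of a flow $K$ built in Steps 1–4. Let $\mathbb P_\nu$ be the law of $K$. The flow axioms depend only on the law, since the event in (a) belongs to $\mathcal A^0$. So $K^0$ is a flow under $\mathbb P_\nu$.

*Uniqueness of $\mathbb P_\nu$.* Let $L$ be any flow with $L_{s,t}\sim\nu_{t-s}$, and let $r_0<\dots<r_p$. For $k\le l$ and $\mu\in S$, we claim that
$$\mu L_{r_k,r_l}=\mu\,\mathfrak p(L_{r_k,r_{k+1}})\cdots\mathfrak p(L_{r_{l-1},r_l})\quad\text{a.s.}$$
For $\mu=\delta_x$, this follows from (a) by induction on $l$. For general $\mu$, it then follows from (R) and Fubini's theorem.

The right sides are fixed measurable functions of independent increments with prescribed laws. So all finite-dimensional distributions of the variables $\mu L_{s,t}$ are determined by $\nu$. Hence so is the law of $L$.

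*Shifts.* A time shift of a flow is a flow with the same $\nu$. By uniqueness, $\mathbb P_\nu$ is shift invariant. For a measurable modification,
$$K'_{s,t}\circ T_\tau=\mathfrak p_{t-s}(K^0_{s+\tau,t+\tau})=K'_{s+\tau,t+\tau}.$$

*Separability.* Let $\mathcal C$ be generated by the null sets and the countably many variables $K^0_{s,t}(z_l)$ with $s,t$ rational. By (d), $K^0_{s,t}(z_l)$ is $\mathcal C$-measurable for all real $s\le t$. Hence so is $\mathfrak p(K^0_{s,t})$, and by (R) so is each $\mu K^0_{s,t}$. Thus $\mathcal A^0$ is countably generated up to null sets, and $L^2(\mathbb P_\nu)$ is separable.

This completes the proof of the two theorems of Le Jan and Raimond.

### Step 6. Riabov's refinement

Step 3 already gives the common idempotent presentation. For measurability in time, we choose the version of $Z$ more carefully.

Write $[r]_k=\lfloor N_kr\rfloor/N_k$. By (4) and the continuity of $H$, we can choose the integers $N_k$ so that
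$$\mathbb E\bigl(Z_{[s]_k,[t]_k}f_j(x)-Z_{s,t}f_j(x)\bigr)^2\le2^{-k}\qquad(x\in M,\ j\le k,\ -k\le s\le t\le k).$$
Let $\widetilde Z_{s,t}(x)=\lim_kZ_{[s]_k,[t]_k}(x)$ when $s<t$ and the limit exists in $S$. Otherwise let $\widetilde Z_{s,t}(x)=\delta_x$.

As in (6), $\widetilde Z_{s,t}(x)=Z_{s,t}(x)$ a.s. So we may use $\widetilde Z$ in place of $Z$ in Steps 3 and 4. The map $(s,t,\omega)\mapsto\widetilde Z_{s,t}\in S^M$ is measurable. Hence $K_{s,t}(x)=\mathfrak p(\widetilde Z_{s,t})(x)$ is jointly measurable in $(s,t,x,\omega)$. Finally, $K_{t,t}(x)=\lim_k\delta_{\pi_kx}=\delta_x$ identically. This proves part 3. ∎

## 4. The definition of regularity for kernels

This section is not used in the proof. It checks that the theorem above is the one in the literature.

**The convention of [4].** There, $\mathcal E$ is generated by the evaluations $K\mapsto K(x)$ alone. To obtain that version, restrict $\mu$ to Dirac masses in the definition of $\mathcal E$, in (R), and wherever these are used. The proof is otherwise unchanged.

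**The convention of [3].** There, $\mathcal E$ is the same as ours. Let $(\Gamma,\mathcal G)$ be the space of Borel self-maps of $\mathcal P(M)$ with the evaluation $\sigma$-field. Define $\mathcal I:E\to\Gamma$ by $(\mathcal IK)(\mu)=\mu K$, so that $\mathcal E=\mathcal I^{-1}\mathcal G$. In [3], regularity and convolution are defined through the image laws $\mathcal I_*\nu_t$, viewed as laws of random maps. Property (R) is then stated as a remark.

Our Feller convolution semigroups are exactly those of [3] that satisfy (R).

In one direction, take one of ours, with $\mathfrak p$ as in Step 3. Then
$$\mathcal J(\Phi)(\mu)=\mu\,\mathfrak p\bigl(x\mapsto\Phi(\delta_x)\bigr)$$
presents every $\mathcal I_*\nu_t$, and $\mathcal J(\mathcal IL)\circ\mathcal IK=\mathcal I(K\mathfrak p(L))$. So $(\mathcal I_*\nu_t)$ is a convolution semigroup.

In the other direction, suppose that $\mathcal J$ presents $\mathcal I_*\nu_t$. Then $\mathfrak q(L)(x)=\mathcal J(\mathcal IL)(\delta_x)$ presents $\nu_t$. For $K$ independent of $L\sim\nu_t$, property (R) and Fubini's theorem give $\mathcal J(\mathcal IL)(\mu K)=\mu K\mathfrak q(L)$ a.s. So the two notions of convolution agree.

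Property (R) must be read as part of the definition in [3], because uniqueness on $\mathcal E$ fails without it. Here is an example.

Let $M=\mathbb R/\mathbb Z$. Let $\Phi_t\in\Gamma$ fix the atomic part of a measure and rotate its nonatomic part by $t$. Then $\Phi_s\circ\Phi_t=\Phi_{s+t}$, so the point masses $\delta_{\Phi_t}$ form a convolution semigroup of regular laws on $\Gamma$.

A set in $\mathcal G$ depends on only countably many coordinates $\mu_1,\mu_2,\dots$. Let $C$ be the countable set of their atoms. The kernel equal to $\delta_x$ for $x\in C$ and to $\delta_{x+t}$ for $x\notin C$ acts on every $\mu_k$ as $\Phi_t$ does. Thus $\mathcal I(E)$ has full outer measure for $\delta_{\Phi_t}$, and $\delta_{\Phi_t}=\mathcal I_*\nu_t$ for a law $\nu_t$ on $\mathcal E$.

Under $\nu_t$, we have $K(x)=\delta_x$ a.s. for each $x$. So $\nu$ satisfies the Feller conditions and has the same $n$-point motions as the identity flow. Yet it rotates nonatomic measures, so it is not the semigroup of the identity flow.
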